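\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}
\newenvironment{other}[1]{\refstepcounter{theorem}\trivlist
  \item[\hskip\labelsep{\itshape #1~\thetheorem.}]\upshape}{\endtrivlist}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\im{im}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\rk{rk}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\bl{\boldsymbol\ell}
\newcommand\qb[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}
\title{The quantum Frobenius morphism, the canonical basis\\
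and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the matrices of the quantum Frobenius morphism and of its
splitting in the canonical basis, for all symmetrizable Kac-Moody
algebras and all roots of unity allowed by Lusztig's construction.
Their behavior depends only on the Coxeter number $h$. If $h\leq5$,
both maps are compatible with the basis. If $h=6$, neither is, but all
coefficients are $0$ or $\pm1$ and are given by closed formulas. In
every other case, including all infinite types, the coefficients of
both maps are unbounded.
\end{abstract}

{\small Mathematics Subject Classification: 17B37 (Primary)\thinspace;
13F60 (Secondary).\\
Keywords: canonical basis, quantum Frobenius morphism, cluster algebra.}

\section{Introduction}
Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with connected
Dynkin diagram. The positive part of its quantized enveloping algebra
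carries the canonical basis of Lusztig and Kashiwara. At a root of
unity, it also carries the quantum Frobenius morphism $Fr$ and its
splitting $Fr'$, which divide and multiply the exponents of the divided
powers by a fixed integer~\cite{Lu}. One would like these maps to be
compatible with the basis, that is, to act on it as Kashiwara's
similarity~\cite{Ka} prescribes on the crystal.

Baumann~\cite{Ba} showed that this is true up to triangular
corrections, and that corrections do occur in types $A_5$ and $D_4$.
He computed some of them on families attached to Leclerc's imaginary
vectors~\cite{Le}. He also reported Littelmann's observation that none
is needed in types $A_1$, $A_2$, $A_3$ and $B_2$. Song~\cite{So} then
proved that the transposes of $Fr$ and $Fr'$ are compatible with
cluster monomials, under restrictions on the order of the root of
unity; for these orders, this settles type $A_4$. Recently,
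R\"ohrich~\cite{Ro} gave counterexamples in all the remaining finite
types.

These works leave the infinite types aside, and do not say how large
the corrections can be. We answer both questions, for each root of
unity separately (Theorem~\ref{th:Main}). Let $h$ be the Coxeter number
of $\mathfrak g$, with $h=\infty$ in infinite type. Compatibility holds
exactly when $h\leq5$. When $h=6$, that is, in types $A_5$, $B_3$,
$C_3$, $D_4$ and $G_2$, we compute the two maps on the whole basis, and
find only the coefficients $0$ and $\pm1$. When $h\geq7$, the
coefficients are unbounded, although the type and the root of unity are
fixed. Thus the small coefficients found in~\cite{Ba} are peculiar to
$h=6$.

Our main tool is Qin's theorem that the dual canonical basis is a
triangular basis in every seed~\cite{Q1}. In a seed, the two maps just
rescale exponents, as in the work of Fock and Goncharov~\cite{FG} and of
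Song. A multiple arrow in the quiver then yields an explicit family of
coefficients, and $h$ governs which multiple arrows exist.

The paper is organized as follows. Section~\ref{se:Stat} states the
theorem. Section~\ref{se:Clus} expresses the two maps in cluster
coordinates and settles the case $h\leq5$. Section~\ref{se:Mult} studies
multiple arrows and the case $h\geq7$. Section~\ref{se:Six} is devoted
to $h=6$.

\section{The matrices of the Frobenius morphism and its splitting}
\label{se:Stat}
\subsection{Background on the quantum Frobenius morphism}
We use the notation of~\cite{Lu} and~\cite{Ba}. Let
$A=(a_{i,j})_{i,j\in I}$ be an indecomposable generalized Cartan matrix,
symmetrized by positive integers $d_i$, and put
$(\alpha_i,\alpha_j)=d_ia_{i,j}$. The algebra $\mathbf f$ is generated
over $\mathbb Q(v)$ by the elements $\theta_i$. Its canonical basis is
$\{G(b)\mid b\in B(-\infty)\}$, and $G(b)^\vee$ denotes the dual basis
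vector. The integer $\varphi_i(b)$ is the largest $n$ such that
$G(b)\in\theta_i^n\mathbf f$, and $\sigma$ is the antiautomorphism that
fixes the $\theta_i$.

Let $\zeta\in\mathbb C$ be such that $\zeta^2$ has finite order $\ell$,
and let $\ell_i$ be the order of $\zeta^{2d_i}$. A star marks the objects
attached to the datum $a^*_{i,j}=a_{i,j}\ell_j/\ell_i$,
$d_i^*=d_i\ell_i^2$, $\alpha_i^*=\ell_i\alpha_i$, which has the same Weyl
group. A subscript $\zeta$ denotes the specialization of the integral
form at $v=\zeta$. The algebra homomorphisms
$Fr:\mathbf f_\zeta\to\mathbf f^*_\zeta$ and
$Fr':\mathbf f^*_\zeta\to\mathbf f_\zeta$ are defined by
$$Fr\bigl(\theta_i^{(n)}\bigr)=
\begin{cases}\theta_i^{(n/\ell_i)}&\text{if $\ell_i$ divides $n$,}\\
0&\text{otherwise,}\end{cases}\qquad
Fr'\bigl(\theta_i^{(n)}\bigr)=\theta_i^{(n\ell_i)}.$$
\emph{We assume only that they exist and that $\ell_i\geq2$ for all $i$.}
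Lusztig constructs them under the conditions in~\cite{Lu}, 35.1.2, which
are also assumed in~\cite{Ba}. Under these conditions, either all
$\ell_i\geq2$, or all $\ell_i=1$ and the two maps are the identity.

Kashiwara's similarity~\cite{Ka} is an injection
$S_\ell:B(-\infty)^*\to B(-\infty)$. It preserves weights, multiplies
$\varphi_i$ by $\ell_i$, turns $\tilde e_i$ into $\tilde e_i^{\ell_i}$, and
commutes with $\sigma$. For $b'\in B(-\infty)$ and
$b''\in B(-\infty)^*$, set
$$M(b',b'')=\langle G(b'')^\vee,Fr(G(b'))\rangle,\qquad
M'(b',b'')=\langle G(b')^\vee,Fr'(G(b''))\rangle.$$
We say that $Fr$ is \emph{compatible} with the canonical basis if
$M(b',b'')$ is $1$ for $b'=S_\ell(b'')$ and $0$ otherwise, and similarly
for $Fr'$ and $M'$.

\subsection{Statement of the results}
\begin{theorem}
\label{th:Main}
Let $h$ be the Coxeter number of $A$, with $h=\infty$ in infinite type.
\begin{enumerate}
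\item
If $h\leq5$ (types $A_1$, $A_2$, $A_3$, $A_4$, $B_2$), then $Fr$ and
$Fr'$ are compatible with the canonical basis.
\item
If $h=6$ (types $A_5$, $B_3$, $C_3$, $D_4$, $G_2$), then neither map is
compatible. The entries of $M$ lie in $\{0,1,-1\}$ and those of $M'$ lie
in $\{0,1\}$. For each $b'$, at most one entry $M'(b',b'')$ is nonzero.
\item
If $h\geq7$, then the entries of $M$ and the entries of $M'$ both form
unbounded subsets of $\mathbb C$.
\end{enumerate}
\end{theorem}

In case (ii), all the entries are given by Corollary~\ref{co:Mon} and
Propositions~\ref{pr:Kron} and~\ref{pr:Six}.

\begin{other}{Remark}
For $h\geq6$, we will find nonzero entries of $M$ and $M'$ with
$b'\notin\im S_\ell$. The rows indexed by $\im S_\ell$ already form
unitriangular matrices (\cite{Ba}, Proposition~6.1). Hence neither the
kernel of $Fr$ nor the image of $Fr'$ is spanned by a subset of the
canonical basis.
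\end{other}

\section{Cluster coordinates}
\label{se:Clus}
\subsection{The dual algebra}
Set $\mathcal A=\Z[v^{\pm1/2}]$ and fix a square root of $\zeta$. Let
$\mathcal O$ be the free $\mathcal A$-module on the $G(b)^\vee$, with the
product
$$\langle ff',x\rangle=v^{-(\wt f,\wt f')/2}\,\langle f\otimes f',r(x)\rangle,$$
where $r$ is Lusztig's coproduct. With this normalization, the bar
involution, which fixes each $G(b)^\vee$, is an antiautomorphism. Let
$F:\mathcal O^*_\zeta\to\mathcal O_\zeta$ and
$F':\mathcal O_\zeta\to\mathcal O^*_\zeta$ be the transposes of $Fr$ and
$Fr'$.

To a word $\mathbf j=(j_1,\ldots,j_n)$ we attach the quantum torus with
basis $(t^a)_{a\in\Z^n}$ and product
$$t^at^c=v^{\omega(a,c)/2}\,t^{a+c},\qquad
\omega(a,c)=\sum_{k<k'}(c_ka_{k'}-a_kc_{k'})(\alpha_{j_k},\alpha_{j_{k'}}).$$
The formula for $r$ on divided powers shows that Feigin's map
$$\Psi(f)=\sum_{a\in\N^n}\bigl\langle f,\theta_{j_1}^{(a_1)}\cdots
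\theta_{j_n}^{(a_n)}\bigr\rangle\,t^a$$
is an algebra homomorphism. We always take $\mathbf j$ long enough for
the string parametrization $\Phi_{\mathbf j}$ to bring every element of
the weights under consideration to $1$. Then
\begin{equation}
\label{eq:Lead}
\Psi(G(b)^\vee)=t^{\Phi_{\mathbf j}(b)}+\text{lexicographically smaller terms},
\end{equation}
by~\cite{Lu}, Theorem~14.3.2 (compare~\cite{Ba}, Remark~2.5). So $\Psi$ is
injective on these weight spaces, also at $v=\zeta$, and
$\mathcal O_\zeta$ is a domain.

Write $\bl a=(\ell_{j_k}a_k)_k$, and call the vectors of this form
\emph{divisible}. Note that $\Phi_{\mathbf j}(b)$ is divisible if and only
if $b\in\im S_\ell$. Let $\iota$ be the algebra embedding
$t^{*a}\mapsto t^{\bl a}$, and let $\pi$ be the projection onto its image
that kills the other monomials. By the definition of $Fr$ and $Fr'$,
\begin{equation}
\label{eq:Feigin}
\Psi\circ F=\iota\circ\Psi^*,\qquad\iota\circ\Psi^*\circ F'=\pi\circ\Psi.
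\end{equation}
Hence $F$ is an algebra homomorphism and $F'(F(y)x)=y\,F'(x)$. Since
$\zeta^{\ell_id_i}=\pm1$, we also have, at $v=\zeta$ and for $a$ divisible,
\begin{equation}
\label{eq:Sign}
t^ax=\zeta^{(\wt t^a,\wt x)}\,x\,t^a=\pm\,x\,t^a
\quad\text{for all homogeneous $x$.}
\end{equation}

\begin{lemma}
\label{le:Trace}
Let $x\in\mathcal O_\zeta$ be homogeneous. Suppose that the leading
exponent of $\Psi(x)$ has order $n\geq2$ modulo divisible vectors and
that $x^n\in\im F$. Then $F'(x)=0$.
\end{lemma}
\begin{proof}
We identify $x$ with $\Psi(x)$. The $t^{2a}$ with $a$ divisible span a
central subalgebra. Extending scalars to its fraction field turns
$\im\iota$ and the torus into finite dimensional division algebras
$\mathcal D'\subseteq\mathcal D$. By~\eqref{eq:Sign},
$x\mathcal D'=\mathcal D'x$. The sum
$\mathcal E=\sum_{0\leq k<n}\mathcal D'x^k$ is thus a division subalgebra,
and leading exponents show that it is direct.

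Let $y\in\mathcal D'$. Left multiplication by $yx$ permutes these summands
cyclically. It therefore has trace zero on $\mathcal E$, hence on the free
$\mathcal E$-module $\mathcal D$. Likewise $yt^a$ has trace zero if $a$ is
not divisible. So $y\pi(x)$ has trace zero for all $y\in\mathcal D'$. As
$1$ has nonzero trace, $\pi(x)=0$.
\end{proof}

\subsection{Background on cluster structures}
\label{ss:Back}
Fix a reduced word $(i_1,\ldots,i_N)$ of an element $w$ of the Weyl group.
Put $d(k)=d_{i_k}$ and $\ell(k)=\ell_{i_k}$, and define $\bl$ and
divisibility on $\Z^N$ as above. Let $k^+$ and $k^-$ be the next and the
previous position of the letter $i_k$. If there is no next position, we
set $k^+=\infty$ and call $k$ frozen; otherwise $k$ is mutable. The
standard basis of $\Z^N$ is $(e_k)$, and $e_{k^-}=0$ if $k^-$ does not
exist.

Lusztig data identify a subset $B(w)\subseteq B(-\infty)$ with $\N^N$, and
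the corresponding $G(b)^\vee$ span a subalgebra $\mathcal O_w$~\cite{Ki1}.
The quotient $\mathcal O/\mathcal O_w$ is a free left $\mathcal O_w$-module
(\cite{Ki2}, Theorem~1.1). In finite type, $\mathcal O_{w_0}=\mathcal O$.

By~\cite{GLS2,GY}, $\mathcal O_w$ is a quantum cluster algebra over
$\mathcal A$, with frozen variables not inverted. A seed has variables
$X_1,\ldots,X_N$, an exchange matrix $(b_{j,k})$ with linearly independent
columns $y_k\in\Z^N$ for $k$ mutable, and a skew form $\Lambda$. The
bar-invariant Laurent monomials satisfy
$$X^gX^{g'}=v^{\Lambda(g,g')/2}X^{g+g'},\qquad
\Lambda(g,y_k)=-2d(k)g_k,\qquad\wt X^{y_k}=0.$$
We write $Yn=\sum n_ky_k$. Mutation at $k$ replaces $X_k$ by
$X^a+X^{a+y_k}$, where $a=-e_k+[-y_k]_+$. The monomials of the new seed
are then given, for $g_k\geq0$, by
\begin{equation}
\label{eq:Binom}
(X')^g=\sum_p\qb{g_k}p\,X^{g+g_k(a-e_k)+py_k},
\end{equation}
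with Gaussian binomials in $v^{d(k)}$.

We draw an arrow $k\to k'$ when $b_{k',k}>0$. The initial seed has simple
arrows $k^+\to k$, and arrows $k\to k'$ for $k<k'<k^+<(k')^+$; for the
latter, the two matrix entries are the Cartan integers up to sign. Hence
$\bl y_k^*=\ell(k)y_k$, and this relation is preserved by mutation. The
initial variables are the flag minors: $X_k^n=G(b)^\vee$, where $b$ is
the only element of weight
$n(\varpi_{i_k}-s_{i_1}\cdots s_{i_k}\varpi_{i_k})$ such that
$\varphi_j(b)\leq n\delta_{j,i_k}$ for all $j$.

Let $\widetilde{\mathcal O}_w$ be the localization at the frozen variables.
Let $\mathbf L$ be the set of products of a frozen Laurent monomial and a
$G(b)^\vee$ with $b\in B(w)$, made bar-invariant by a power of $v^{1/2}$.
Put $\mathfrak m=v^{-1/2}\Z[v^{-1/2}]$. The following is due to
Qin~\cite{Q1}, after~\cite{KKKO,KK} in symmetric type. For~(iv),
see~\cite{Q2}, Theorem~1.5 and Section~3.2.

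\begin{theorem}
\label{th:Qin}
The set $\mathbf L$ is a basis of $\widetilde{\mathcal O}_w$ and contains
the cluster monomials. In each seed:
\begin{enumerate}
\item
$\mathbf L=\{L_g\mid g\in\Z^N\}$, where
$L_g=\sum_{n\geq0}c_g(n)X^{g+Yn}$, with $c_g(0)=1$ and $c_g(n)$
bar-invariant. We call $g$ the degree of $L_g$.
\item
Under mutation at $k$, degrees obey the tropical rule $g'_k=-g_k$ and
$g'_j=g_j+[b_{j,k}]_+[g_k]_+-[-b_{j,k}]_+[-g_k]_+$ for $j\neq k$. In the
initial seed, the Lusztig datum $(n_k)$ corresponds to the degree
$\sum n_k(e_k-e_{k^-})$.
\item
$v^{-\Lambda(e_j,g)/2}X_jL_g\in
L_{g+e_j}+\sum_{n\geq0,\,n\neq0}\mathfrak m\,L_{g+e_j+Yn}$ for all $j$ and $g$.
\item
There is a greatest $n$, for the componentwise order, such that
$c_g(n)\neq0$, and then $c_g(n)=1$. We call $g+Yn$ the codegree. There
is another seed, and a linear isomorphism preserving the forms $\Lambda$,
that sends the codegree of each $L_g$ to its degree in that seed.
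\end{enumerate}
\end{theorem}

\begin{lemma}
\label{le:Sim}
We have $S_\ell^{-1}(B(w))=B(w)^*$, and in each seed $S_\ell$ acts on
degrees by $\bl$. An element of $B(w)$ lies in $\im S_\ell$ if and only if
its degree is divisible.
\end{lemma}
\begin{proof}
The Lusztig datum of $b$ is computed by recording $\varphi_{i_1}(b)$,
applying $\tilde f_{i_1}^{\max}$ and Saito's reflection, and continuing
with $i_2$, etc.; moreover $b\in B(w)$ if and only if this ends
at~$1$~\cite{Sa,Ki1}. These operations are built from the crystal
operators and $\sigma$, and commute with $S_\ell$. So $S_\ell$ acts on
Lusztig data by $\bl$. We conclude by Theorem~\ref{th:Qin}~(ii), since
$\bl$ intertwines the starred and unstarred tropical rules.
\end{proof}

\subsection{Truncations}
For a set $K$ of mutable vertices, put
$L_g^K=\sum_{n\in\N^K}c_g(n)X^{g+Yn}$. This is Qin's freezing
operation~\cite{Q3}. We call two vectors \emph{sign-coherent} if there is
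no mutable vertex at which one is positive and the other negative.

\begin{lemma}
\label{le:Trunc}
\begin{enumerate}
\item
For $n\in\N^K$, the coefficient $c_g(n)$ depends on $g$ only through
$(g_k)_{k\in K}$. In particular, $c_g(pe_k)=0$ if $p>0$ and $g_k\geq0$.
\item
If the exponents of $f\in\widetilde{\mathcal O}_{w,\zeta}$ lie in one coset
of $Y\Z^K$, then each $L_g$ that occurs in $f$ equals $L_g^K$.
\item
Let $j$ be mutable. If the degrees of $L_g$ and $X_j$ are sign-coherent
in every seed, then $c_g(n)=0$ whenever $n_j>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $j\notin K$, and let $\kappa_n\in\mathfrak m$ be the coefficients
in Theorem~\ref{th:Qin}~(iii). If $n\in\N^K$ is minimal such that
$\kappa_n\neq0$, then $c_g(n)=c_{g+e_j}(n)+\kappa_n$, which contradicts
bar-invariance. So $\kappa_n=0$ and $c_g(n)=c_{g+e_j}(n)$ on $\N^K$. For
the last assertion, take $K=\{k\}$ and compare with $X_k^{g_k}$.

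(ii) Degrees are pairwise distinct, and so are codegrees. By considering
extreme terms, we see that the degree of $L_g$ has the form $g'+Yn'$ and
its codegree the form $g''-Yn''$, where $g'$, $g''$ are exponents of $f$
and $n',n''\geq0$. As $g''-g'\in Y\Z^K$, codegree and degree differ by an
element of $Y\N^K$.

(iii) On a sign-coherent pair, the tropical rule acts by one of two
linear maps, and both preserve $\Lambda$. So the value of $\Lambda$ on the
degrees of $X_j$ and $L_g$ is the same in all seeds. By
Theorem~\ref{th:Qin}~(iv), $\Lambda(e_j,g)=\Lambda(e_j,g+Yn)$, where $g+Yn$
is the codegree. Thus $n_j=0$.
\end{proof}

\subsection{The Frobenius morphism in a seed}
The next result extends Song's theorem~\cite{So} to all the roots of unity
considered here.

\begin{proposition}
\label{pr:Seed}
The maps $F$ and $F'$ restrict to maps between $\mathcal O^*_{w,\zeta}$ and
$\mathcal O_{w,\zeta}$. In each seed, they act on Laurent expansions by
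$$F(X^{*g})=X^{\bl g},\qquad F'(X^{\bl g})=X^{*g},\qquad
F'(X^g)=0\ \text{ if $g$ is not divisible.}$$
\end{proposition}
\begin{proof}
In the initial seed, $F(X_k^*)$ vanishes on
$\theta_j^{(n)}\mathbf f_\zeta$ for $n>\ell(k)\delta_{j,i_k}$. It is
therefore a multiple of $X_k^{\ell(k)}$. In any seed where this holds for
all $k$, the element $F(X^{*g})$ is a multiple of $X^{\bl g}$ for
$g\in\N^N$. The scalar is $1$ by~\eqref{eq:Lead} and~\eqref{eq:Feigin}.
Clearing denominators gives the formula for $F$ on Laurent expansions in
that seed. By~\eqref{eq:Binom}, $F$ then sends the variable obtained by
mutation at $k$ to $X^{\ell(k)a}+X^{\ell(k)(a+y_k)}=(X'_k)^{\ell(k)}$. The
formula thus propagates to all seeds. Since cluster variables generate
$\mathcal O_w^*$, we also get
$F(\mathcal O^*_{w,\zeta})\subseteq\mathcal O_{w,\zeta}$.

Now let $g\in\N^N$. If $g$ is divisible, then $F'(X^g)$ is given by
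$F'F=\mathrm{id}$. Otherwise $g$ has order $n\geq2$ modulo divisible
vectors. Each power $X^{kg}$ is a dual canonical basis vector, so by
Lemma~\ref{le:Sim} the leading exponent of $\Psi(X^g)$ also has order $n$.
Lemma~\ref{le:Trace} gives $F'(X^g)=0$.

Finally, for $f\in\mathcal O_{w,\zeta}$, choose $e\in\N^N$ such that
$X^{\bl e}f$ is a polynomial in the $X_k$. Then
$X^{*e}F'(f)=F'(X^{\bl e}f)$ lies in $\mathcal O^*_{w,\zeta}$. So does
$F'(f)$, because $\mathcal O^*/\mathcal O_w^*$ is free, and its expansion is
the announced one.
\end{proof}

The two maps therefore extend to the localizations. Their coefficients in
the bases $\mathbf L$ and $\mathbf L^*$ are unchanged if we translate the
degrees by $\bl e$ and $e$, with $e$ supported on the frozen vertices.
Taking $e$ large, we see that all these coefficients are entries of $M$
or $M'$. We also note that
\begin{equation}
\label{eq:Div}
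Yn\text{ is divisible}\iff\ell(k)\text{ divides }n_k\text{ for all }k.
\end{equation}
Indeed, a monomial $X^{Yn}$ with divisible exponent is central
by~\eqref{eq:Sign}, since it has weight zero. Commutation with $X_k$ then
gives $\zeta^{2d(k)n_k}=1$. The converse follows from
$\ell(k)y_k=\bl y_k^*$.

Proposition~\ref{pr:Seed} and Lemma~\ref{le:Trunc}~(ii), with
$K=\varnothing$, give:

\begin{corollary}
\label{co:Mon}
If $L_g^*=X^{*g}$, then $F(L_g^*)=L_{\bl g}$. If $L_g=X^g$, then
$F'(L_g)=L^*_{g^*}$ if $g=\bl g^*$, and $F'(L_g)=0$ if $g$ is not divisible.
\end{corollary}

\subsection{Proof of Theorem~\ref{th:Main}~(i)}
Take $w=w_0$. For $h\leq5$, the cluster algebras $\mathcal O$ and
$\mathcal O^*$ are of finite type~\cite{BFZ}. In finite type, every integer
vector is the degree of a cluster monomial, up to frozen
factors~\cite{Re}. So each element of $\mathbf L$ or $\mathbf L^*$ is a
Laurent monomial in some seed. Corollary~\ref{co:Mon} and
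Lemma~\ref{le:Sim} give the compatibility.

\section{Multiple arrows}
\label{se:Mult}
An \emph{$m$-fold arrow} in a seed is a pair of mutable vertices, which we
renumber $1$ and $2$, such that $d(1)=d(2)$ and $b_{2,1}=-b_{1,2}=m$. We
then write $u=v^{d(1)}$ and $l=\ell(1)=\ell(2)\geq2$. Gaussian numbers are
taken in the variable $u$. The first two coordinates of $y_1$ and $y_2$
are $(0,m)$ and $(-m,0)$.

\subsection{A family of matrix coefficients}
\begin{proposition}
\label{pr:Entry}
Suppose that some seed has an $m$-fold arrow. Let $1\leq p\leq m$, write
$\qb mp=\sum_n\gamma_nu^n$, and let $s$ be a multiple of $l$. Let $E$ be
the value at $v=\zeta$ of
\begin{equation}
\label{eq:E}
\sum_{n>s}\gamma_n\,[n-s].
\end{equation}
Then $-E$ is an entry of $M$ and $E$ is an entry of $M'$, in both cases
with $b'\notin\im S_\ell$.
\end{proposition}
\begin{proof}
Take $\alpha\geq m$ large, put $a=p\alpha-s$, and let $g$ satisfy
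$(g_1,g_2)=(\alpha,-a)$. We write $(j,q)$ for $je_1+qe_2$. The vectors
$g+jy_1$ and $g+jy_1+y_2$ have a nonnegative first coordinate.
Lemma~\ref{le:Trunc}~(i) therefore gives the following rule.
\begin{itemize}
\item[$(*)$]
If $f=L_g+\sum_{n\geq0,\,n\neq0}\kappa_nL_{g+Yn}$ contains no monomial
$X^{g+jy_1}$ with $j>0$, then the coefficient of $X^{g+py_1+y_2}$ in $f$ is
$c_g(p,1)+\kappa_{(p,1)}$.
\end{itemize}

We first show that $c_g(p,1)$ equals~\eqref{eq:E}. By
Lemma~\ref{le:Trunc}~(i), the other coordinates of $g$ are at our disposal.
Mutate at $1$ and then at $2$. By two applications of~\eqref{eq:Binom},
the $a$-th power of the last variable obtained is
$$\sum_{j,q}\qb aq\qb{mq}j\,X^{g^0+jy_1+qy_2},\qquad(g^0_1,g^0_2)=(0,-a).$$
Multiply it on the left by $X_1^\alpha$ and normalize the leading
coefficient to $1$. This multiplies the term $(j,q)$ by $u^{-\alpha j}$.
By Theorem~\ref{th:Qin}~(iii), applied $\alpha$ times, the result has the
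form in $(*)$, with $g=g^0+\alpha e_1$ and all $\kappa_n\in\mathfrak m$.
Hence
$$c_g(p,1)\equiv u^{-p\alpha}[a]\qb mp
=\sum_n\gamma_n\bigl(u^{n-s-1}+u^{n-s-3}+\cdots+u^{n-s-2a+1}\bigr)
\pmod{\mathfrak m}.$$
For $a$ large, the expression in parentheses is congruent to $[n-s]$ if
$n>s$, and to $0$ otherwise. Bar-invariance now gives the claim.

For $M$, take $\alpha\equiv0\pmod l$ and choose the other coordinates so
that $g=\bl g^*$. By Proposition~\ref{pr:Seed}, the exponents of
$f=F(L^*_{g^*})$ have the form $g+Yn$ with $l\mid n_2$. None is $g+jy_1$
with $j>0$, because $g_1^*\geq0$. So $(*)$ shows that $L_{g+py_1+y_2}$
occurs in $f$ with coefficient $-E$. Its degree is not divisible,
by~\eqref{eq:Div}.

For $M'$, take $\alpha\equiv m\pmod l$ and choose the other coordinates so
that $g+py_1+y_2=\bl g^*$. Then $g$ is not divisible, and $X^{*g^*}$ has
coefficient $E$ in $F'(L_g)$. Let $L^*_{g'}$ occur in $F'(L_g)$ and contain
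this monomial. Then $\bl g'=g+Yn$ with $0\leq n\leq(p,1)$,
and~\eqref{eq:Div} forces $n_2=1$. So $g^*-g'$ is a multiple of $y_1^*$, and
$g'_1\geq0$. Lemma~\ref{le:Trunc}~(i) gives $g'=g^*$. Thus $L^*_{g^*}$
occurs in $F'(L_g)$ with coefficient $E$.
\end{proof}

\subsection{Construction of multiple arrows}
\begin{lemma}
\label{le:Arrows}
If $h=6$, then some seed has a double arrow. If $h\geq7$, then there are
$m$-fold arrows for arbitrarily large even $m$, all with the same value of
$d(1)$.
\end{lemma}
\begin{proof}
Let $c$ be a word that lists each element of $I$ once. In infinite type,
all powers of $c$ are reduced~\cite{Sp}. In finite type we take $c$
bipartite, so that the alternating product of $h$ of its two halves is
reduced. We use the word $c^3$ if $h=6$, and $c^3$ followed by the first
letter of $c$ if $h\geq7$. Write $j_s$ for the $s$-th occurrence of $j$.
The arrows are $j_{s+1}\to j_s$, and $j_s\to j'_s\to j_{s+1}$ if $j$ is
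adjacent to $j'$ and precedes it in $c$. Since $h\geq6$, we are in one of
the following cases.

(a) \emph{Some $i$ satisfies $\sum_{j\neq i}a_{i,j}a_{j,i}\geq3$.} Let $c$
begin with $i$. Mutate at the vertices $j_1$, for $j$ adjacent to $i$, in
decreasing order, and discard each after use. Among these vertices and
$i_1,i_2,i_3$, the only arrow that leaves $j_1$ when its turn comes ends
at $i_2$. The mutation therefore only adds arrows that end at $i_2$, and
at least $a_{i,j}a_{j,i}$ of them start at $i_1$. We obtain an $m$-fold
arrow $i_1\to i_2$ with $m\geq\sum_{j\neq i}a_{i,j}a_{j,i}-1\geq2$. If
$h=6$, then $m=2$. If $h\geq7$, then $i_3$ is mutable; it is joined to
$i_2$ by a simple arrow and is not joined to $i_1$.

(b) \emph{The type is $A_n$ with $n\geq5$.} Take $c=(2,4,\ldots,1,3,\ldots)$.
After mutating at $1_1$, $3_1$, $5_1$, there is one arrow from each of
$2_1,4_1$ to each of $2_2,4_2$. Mutating at $4_2$, $2_1$, $4_1$ then gives a
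double arrow $4_2\to2_2$. If $n\geq6$, then $2_3$ is mutable; it is joined
to $2_2$ by a simple arrow and is not joined to $4_2$.

(c) \emph{The diagram is a simply laced cycle $1,\ldots,n$.} Take
$c=(1,\ldots,n)$. Mutating at $2_1,\ldots,(n-1)_1$ gives a double arrow
$1_1\to n_1$. The mutable vertex $n_2$ is joined to $n_1$ by a simple arrow
and is not joined to $1_1$.

For $h\geq7$, we have thus found three mutable vertices with the same $d$
that form a path with multiplicities $m\geq2$ and $1$. Orient the path
linearly, by a mutation at one end if necessary, and mutate in the middle.
This gives an oriented cycle with multiplicities $(m_0,m_1,m_2)=(1,m,m)$.
Further mutations give oriented cycles with multiplicities
$(m_k,m_{k+1},m_{k+2})$, where $m_{k+3}=m_{k+1}m_{k+2}-m_k$. This sequence
is strictly increasing from $m_2$ on, and any four consecutive terms
include an even one.
\end{proof}

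\subsection{Proof of Theorem~\ref{th:Main}~(iii)}
Let $m$ be a large even integer given by Lemma~\ref{le:Arrows}. We apply
Proposition~\ref{pr:Entry} with $p=3$. Choose $s\in2l\Z$ so that the even
integer $D=3(m-3)-1-s$ satisfies $m-2l<D\leq m$. For $0\leq k\leq D/2$, we
have $k\leq m-3$, so $\gamma_{3(m-3)-2k}$ is the number of partitions of $k$
into at most three parts. Therefore $E$ is the coefficient of $x^D$ in
$$\frac1{(1-x^2)(1-x^4)(1-x^6)(1-\tau x+x^2)},\qquad
\tau=\zeta^{d(1)}+\zeta^{-d(1)}.$$
Since $l\geq2$, we have $-2<\tau<2$. All poles are roots of unity. Those at
$\pm1$ have order $3$ and the others have order at most $2$. As $D$ is
even,
$$E=\frac{D^2}{96}\Bigl(\frac1{2-\tau}+\frac1{2+\tau}\Bigr)+O(D).$$
So $E\to+\infty$ as $m\to\infty$, which proves the assertion for both $M$
and $M'$.

\section{A study in Coxeter number $6$}
\label{se:Six}
\subsection{Double arrows}
Consider a seed with a double arrow, in any type. Put $K=\{1,2\}$ and
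$\delta=y_1+y_2$. The starred seed has a double arrow at the same place.

\begin{proposition}
\label{pr:Kron}
Let $(g_1,g_2)=(r,-r)$ with $r\geq0$.
\begin{enumerate}
\item
If $L^*_g=(L^*_g)^K$, then
$$F(L_g^*)=\sum_{0\leq2k\leq r}L_{\bl g+kl\delta}
-\sum_{0\leq2k<r}L_{\bl g+(kl+1)\delta}.$$
\item
Suppose that $L_g=L_g^K$. If $g+j\delta=\bl g^*$ for some $0\leq j<l$ with
$2j\leq r$, then $F'(L_g)=L^*_{g^*}$. Otherwise $F'(L_g)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the truncations.} This step is the known computation for the
Kronecker quiver~\cite{La,BZ}. Projection on the first two coordinates is
injective on each coset of $Y\Z^K$. It sends $L^K_g$ to an element
$C_{(g_1,g_2)}$ of the quantum torus $x_1x_2=u^{-1}x_2x_1$, which is well
defined by Lemma~\ref{le:Trunc}~(i). These elements inherit
Theorem~\ref{th:Qin}~(iii). They include the cluster monomials in the
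variables $x_n$ defined by $x_{n-1}x_{n+1}=u^{-1}x_n^2+1$, because quantum
$F$-polynomials do not depend on the frozen part~\cite{Tr}.

Let $\rho$ be the automorphism $x_n\mapsto x_{n+1}$ and put
$z=x^{(1,-1)}+x^{(-1,-1)}+x^{(-1,1)}$. One checks that
$x_nz=u^{1/2}x_{n-1}+u^{-1/2}x_{n+1}$ for $n=1,2$. So $\rho(z)=z$, and this
relation holds for all $n$. Define $U_{-1}=0$, $U_0=1$,
$U_{r+1}=U_rz-U_{r-1}$, and put $P_r=u^{-r/2}x_1x_{r+3}$. Then
$$P_r=U_r+u^{-2}\rho(P_{r-2}),$$
since both sides obey the recurrence of the $U_r$ and agree for $r=-1,0$.
Now $P_{-1}$ and $u^{-1}P_{-2}$ are cluster monomials. For $r\geq0$, it
follows that $P_r-U_r$ is an $\mathfrak m$-combination of a cluster monomial
and of the $U_{r'}$ with $r'<r$. On the other hand, $x_{r+3}$ has degree
$(r-1,-r)$, so $P_r\in C_{(r,-r)}+\sum\mathfrak m\,C_{g'}$. Induction and
bar-invariance give $C_{(r,-r)}=U_r$.

\emph{Step 2: Chebyshev polynomials at a root of unity.} Put
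$\kappa=x^{(1,-1)}$ and $\epsilon=x^{(-1,-1)}$, so that
$\kappa\epsilon=u^2\epsilon\kappa$. Expand
$\sum U_r\xi^r=\bigl((1-\kappa\xi)(1-\kappa^{-1}\xi)-\epsilon\xi\bigr)^{-1}$
in powers of $\epsilon$, and use
$\prod_{j=0}^k(1-u^{k-2j}\xi)^{-1}=\sum_a\qb{a+k}k\xi^a$. This gives
$$U_r=\sum_{a+k+p=r}\qb{a+k}k\qb{p+k}k\,x^{(a-p-k,\,p-a-k)}.$$
Let $T_0=1$ and $T_r=U_r-U_{r-2}$ for $r\geq1$. For $r\geq1$, the terms of
$T_r$ with $k=0$ are $\kappa^r+\kappa^{-r}$, and a term with $k\geq1$ has
coefficient
\begin{equation}
\label{eq:Cheb}
\frac{[k]\,[r]}{[a+k]\,[p+k]}\qb{a+k}k\qb{p+k}k
=\frac{[r]}{[k]}\qb{a+k-1}{k-1}\qb{p+k-1}{k-1}.
\end{equation}

We now specialize at $v=\zeta$. The second form of~\eqref{eq:Cheb} gives
$T_l=\kappa^l+\kappa^{-l}+\epsilon^l$, the cancellation found by Bonahon and
Wong~\cite{BW}. Since Chebyshev polynomials of the first kind compose, the
homomorphism $x^{*g}\mapsto x^{lg}$ sends $T_n^*$ to $T_{nl}$.

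If $l\nmid r$, then no exponent of $T_r$ lies in $l\Z^2$. This is clear for
$k=0$. For $k\geq1$, such an exponent would give $2k\equiv0$ and
$r\equiv2(a+k)\equiv2(p+k)$ modulo $l$. So the denominator in the first
form of~\eqref{eq:Cheb} is nonzero. If $l\mid k$, then $[k]=0$. Otherwise
$k\equiv a-p\equiv l/2$. One of $a$, $p$ then has residue at least $l/2$,
and the corresponding Gaussian binomial vanishes.

\emph{Step 3: conclusion.} For $(g_1,g_2)=(r,-r)$, let $T_g$ be the lift of
$T_r$ to the coset of $g$. Step~1 gives
$L_g^K=\sum_{0\leq2j\leq r}T_{g+j\delta}$. By Step~2, the rescaling rules of
Proposition~\ref{pr:Seed} send $T_g^*$ to $T_{\bl g}$ and back, and they
kill $T_g$ if $g$ is not divisible. (If $l\mid r$, all exponents of $T_g$
are congruent to $g$ modulo divisible vectors.) By~\eqref{eq:Div}, the $j$
such that $g+j\delta$ is divisible form at most one class modulo $l$. Both
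formulas follow, with truncations on the right-hand side. Truncations are
linearly independent, so Lemma~\ref{le:Trunc}~(ii) allows us to remove the
superscripts $K$.
\end{proof}

\begin{other}{Remark}
If one reads the addition of $\delta$ as the passage from $b_{r,s}$ to
$b_{r-2,s+1}$, these formulas agree with the identities in~\cite{Ba},
Section~6.3, including those found there by computer.
\end{other}

\subsection{Background on tubular cluster categories}
From now on, $h=6$ and $w=w_0$. We must show that double arrows account for
the whole basis. For this we use the link with weighted projective lines
found by Geiss, Leclerc and Schr\"oer~\cite{GLS1}.

Let $\mathbb X$ be the complex weighted projective line of type $(2,3,6)$ or
$(3,3,3)$, and let $\mathcal C$ be its cluster category. We recall some
facts from~\cite{LM,BKL}; see also~\cite{BG}, Section~2. The indecomposable
objects of $\mathcal C$ are the indecomposable sheaves, and
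$\Ext^1_{\mathcal C}(E,E')=\Ext^1_{\mathbb X}(E,E')\oplus
\Ext^1_{\mathbb X}(E',E)^\vee$. The cluster-tilting objects are the tilting
sheaves, and their mutation induces the mutation of quivers.

The indecomposables of a given slope in $\mathbb Q\cup\{\infty\}$ form
mutually orthogonal tubes. Three of them are exceptional, with ranks equal
to the weights, and the others are homogeneous. Autoequivalences of the
derived category permute the slopes transitively. We have
$\Ext^1_{\mathbb X}(E,E')=0$ if $E$ has smaller slope than $E'$. An object
of a homogeneous tube has nonzero $\Ext^1_{\mathcal C}$ with every
indecomposable of another slope. Lastly, the classes of rigid
indecomposables are finite in number modulo the radical of the Euler form.
The Riemann-Roch formula therefore shows that, for rigid indecomposables,
\begin{equation}
\label{eq:RR}
\Ext^1_{\mathbb X}(E,E')=0\ \Longrightarrow\
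\rk E\,\deg E'-\deg E\,\rk E'\geq-C,
\end{equation}
where $C$ is a constant.

In type $A_5$, the mutable part of the quiver is the quiver of a
cluster-tilting object for the weights $(2,3,6)$ (\cite{BG}, Section~3.2),
and we set $\Gamma=1$. In the other four types, the mutations in case~(a)
of Lemma~\ref{le:Arrows} lead to the quiver
$$i_1\rightrightarrows i_2,\qquad i_2\to j_1\to i_1,\qquad j_1\to j_2
\qquad(j\neq i).$$
In type $D_4$, this is the quiver in $\mathcal C$ of the squid tilting sheaf
$$\mathcal O_{\mathbb X}\oplus\mathcal O_{\mathbb X}(\vec c\,)\oplus
\bigoplus_{j=1}^3\bigoplus_{s=1}^2\mathcal O_{\mathbb X}(\vec c\,)/
\mathcal O_{\mathbb X}(s\vec x_j)$$
for the weights $(3,3,3)$. Let $\Gamma$ be a group of automorphisms of
$\mathbb X$ permuting the weighted points, of order $1$ for $D_4$, of order
$2$ for $B_3$ and $C_3$, and of order $3$ for $G_2$. The mutable part of our
exchange matrix is then the folding of this quiver by $\Gamma$, up to
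conjugation by a positive diagonal matrix. Such a conjugation only rescales
the coordinates in the tropical rule. Orientation conventions play no role,
because $\mathcal C$ is equivariantly self-dual.

\subsection{Stable cluster-tilting objects}
We call an object \emph{stable} if its isomorphism class is fixed by
$\Gamma$. The group $\Gamma$ preserves slopes. If it rotates a tube of rank
$3$ nontrivially, then that tube contains no summand of a stable rigid
object, since an indecomposable has nonzero extensions with its
Auslander-Reiten translate. So distinct summands $T_k$ and $\gamma T_k$ of a
stable cluster-tilting object lie in different tubes of the same slope, and
there is no nonzero morphism between them in $\mathcal C$.

In particular there is no arrow between them. There is no path
$T_k\to T_j\to\gamma T_k$ either, since mutation at $T_j$ would create such
an arrow. Hence the mutations at the vertices of an orbit commute. Their
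product, the \emph{orbit mutation}, induces the mutation of the folded
matrix, and it induces the folded tropical rule on $\Gamma$-invariant
vectors.

\begin{lemma}
\label{le:Conn}
Each stable rigid object is a summand of a stable cluster-tilting object.
Any two stable cluster-tilting objects are linked by orbit mutations.
\end{lemma}
\begin{proof}
For tilting sheaves, write $T\leq T'$ if $\Ext^1_{\mathbb X}(T',T)=0$. Let
$R$ be stable and rigid. Let $V$ be a stable tilting sheaf whose slopes are
smaller than those of $R$, for instance a twist of the canonical tilting
bundle. Form Bongartz's universal extension $0\to V\to E\to R_0\to0$, with
$R_0\in\operatorname{add}R$. Then $R\oplus E$ is tilting. It is the greatest
tilting sheaf below $V$ that contains $R$, so its basic form is stable.

For $\Gamma=1$, the second assertion is~\cite{BKL}, Theorem~8.8. We may thus
assume that the weights are $(3,3,3)$. Consider the twist by $\vec c$ and
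the tubular mutation $\Sigma$ attached to the Auslander-Reiten orbit of
$\mathcal O_{\mathbb X}$~\cite{LM}. They commute with $\Gamma$ up to
isomorphism, and they act on slopes by $\mu\mapsto\mu+3$ and
$\mu\mapsto\mu/(1+\mu)$. Together they bring any slope to $0$ or $\infty$.
Indeed, for $\mu=a/b$, the first achieves $|a|\leq3|b|/2$; if $a\neq0$, the
second then replaces $b$ by $b'$ with $|b'|\leq|a|/2<|b|$.

By a \emph{rigid orbit} we mean a rigid object that is the sum of a
$\Gamma$-orbit of indecomposables. Join two rigid orbits if their sum is
rigid. Those of a given slope form a connected graph: different tubes are
orthogonal, and the rigid indecomposables of a tube of rank $3$ form a
hexagon. By the squid, the slopes $0$ and $\infty$ belong to the same
component. This component is preserved by the twist, which fixes $\infty$,
and by $\Sigma$, which fixes $0$. So the whole graph is connected.

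It remains to link two stable cluster-tilting objects $T$ and $T'$ that
contain the same rigid orbit $R$. We may assume that $R$ has slope $\infty$
or $0$. In the second case, we pass to the heart formed by the sheaves of
slope $\leq0$ and the shifts $E[-1]$ of those of positive slope. This heart
is $\Gamma$-stable and equivalent to $\operatorname{coh}\mathbb X$. In both
cases, $R$ is now a torsion sheaf.

There is a stable tilting sheaf $V$ whose slopes are smaller than those of
$T$ and $T'$. In the first case, twist the canonical tilting bundle by
$-n\vec c$; in the second, twist it by $\vec c$ and apply $\Sigma^n$, with
$n$ large. The first paragraph gives a stable $T''$ that contains $R$ and
lies above $T$ and $T'$.

The interval $[T,T'']$ is finite. Indeed, let $E$ be an indecomposable bundle
that is a summand of one of its elements. Then $\Ext^1_{\mathbb X}(R,E)=0$,
so~\eqref{eq:RR} bounds the rank of $E$. Applying~\eqref{eq:RR} with a bundle
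summand of $T''$ and with one of $T$ bounds its degree on both sides. This
leaves finitely many $E$, and there are finitely many rigid indecomposable
torsion sheaves.

If $T''\neq T$, then some mutation of $T''$ is smaller than $T''$ and still
lies above $T$ (\cite{AI}, Proposition~2.36; a silting object between two
tilting sheaves is a sheaf). These inequalities are tested summand by
summand, so by symmetry they also hold for the corresponding orbit mutation.
By induction, $T''$ is linked to $T$, and likewise to $T'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}~(ii)}
The following description is analogous to that of Qin and Shen for
surfaces~\cite{QS}.

\begin{proposition}
\label{pr:Six}
Let $h=6$. Each element of $\mathbf L$ is a Laurent monomial in some seed,
or has the form $L_g=L_g^{\{1,2\}}$ with $(g_1,g_2)=(r,-r)$ in a seed with a
double arrow.
\end{proposition}
\begin{proof}
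Let $L\in\mathbf L$, and let $T$ be the stable cluster-tilting object from
which we started. After rescaling, the mutable part of the degree of $L$ is a
$\Gamma$-invariant integer vector. Write it as $[T_0]-[T_1]$, where
$T_0,T_1\in\operatorname{add}T$ have no common summand. Let $Z$ be the cone of
a very general morphism $T_1\to T_0$. We use three facts.
\begin{itemize}
\item
The index of $Z$ obeys the tropical rule under all mutations of $T$
(\cite{Pl}, Theorem~1.3 and its proof). So does the index of a rigid
object~\cite{DK}.
\item
The indecomposable summands of $Z$ are very general for their own indices,
which are uniquely determined, and they are pairwise
$\Ext^1_{\mathcal C}$-orthogonal (\cite{DF}, Theorem~4.4).
\item
If $\Ext^1_{\mathcal C}(Z',Z)=0$, then the indices of $Z$ and $Z'$ with
respect to any cluster-tilting object are sign-coherent. Indeed, take minimal
presentations $T_1\to T_0$ and $T'_1\to T'_0$. A common summand of $T'_1$ and
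$T_0$ gives a morphism $T'_1\to T_0$ outside the radical. It is not
null-homotopic, so it yields a nonzero extension. The other case is symmetric.
\end{itemize}

A summand of $Z$ whose presentation has a dense orbit is rigid. Any other
summand lies in a homogeneous tube, since only countably many indecomposables
do not. Thus $Z=R\oplus H$, where $R$ is stable and rigid and $H$ lies in
homogeneous tubes. If $H\neq0$, then all summands have the same slope $\mu$.

If $H=0$, complete $R$ by Lemma~\ref{le:Conn}. This gives a seed whose
summands are all orthogonal to $Z$. By the three facts and
Lemma~\ref{le:Trunc}~(iii), $L$ is a Laurent monomial in that seed.

If $H\neq0$, extend $R$ to a basic stable rigid object $R'$ that is maximal
among those of slope $\mu$. It is orthogonal to $Z$. It has $p-1$ summands in
each exceptional tube of rank $p$ that $\Gamma$ does not rotate, and none in
the others. The objects of slope $\mu$ span a hyperplane in
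$K_0(\mathbb X)\otimes\mathbb Q$. The quotient of this hyperplane by the class
of a homogeneous simple object is the direct sum, over the exceptional tubes,
of the spaces $\mathbb Q^p/\mathbb Q(1,\ldots,1)$ spanned by their simple
objects. Taking invariants, we find that $R'$ consists of
$\dim(K_0(\mathbb X)\otimes\mathbb Q)^\Gamma-2$ orbits.

A stable completion of $R'$ therefore has two more orbits. By
Lemmas~\ref{le:Conn} and~\ref{le:Trunc}~(iii), it defines a seed in which
$L=L_g^K$ for a set $K=\{1,2\}$. The mutable part of our exchange matrix is
connected, has at least four vertices, and has a finite mutation class, being
a folding of $E_6^{(1,1)}$ or $E_8^{(1,1)}$. Hence
$|b_{1,2}b_{2,1}|\leq4$~\cite{FST}. In case of equality we have a double
arrow, because no ratio $d_i/d_j$ equals $4$.

Unless we have a double arrow and $(g_1,g_2)=(r,-r)$ with $r>0$, the pair
$(g_1,g_2)$ is the degree of a cluster monomial obtained by mutations in $K$.
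By Lemma~\ref{le:Trunc}~(i), $L$ is then a Laurent monomial in the
corresponding seed.
\end{proof}

We apply Proposition~\ref{pr:Six} to $A$ and to $A^*$, which also has Coxeter
number $6$. A double arrow for $A^*$ is one for $A$, since $b_{1,2}b_{2,1}$ is
the same for both. Thus Corollary~\ref{co:Mon} and Proposition~\ref{pr:Kron}
give $F$ and $F'$ on every basis vector. The terms in
Proposition~\ref{pr:Kron}~(i) are distinct because $l\geq2$, so the entries of
$M$ lie in $\{0,1,-1\}$. The map $F'$ sends each basis vector to a basis
vector or to zero, which proves the assertions on $M'$.

Lastly, Lemma~\ref{le:Arrows} provides a double arrow.
Proposition~\ref{pr:Entry} with $m=2$, $p=1$ and $s=0$ gives $E=1$, so neither
map is compatible. This completes the proof of Theorem~\ref{th:Main}.

\end{document}
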